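# One test function for a coercive inequality with a Riesz potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filippucci and Ghergu determined when the inequality $\operatorname{div}(|x|^{-\alpha}|\nabla u|^{m-2}\nabla u)\ge (I_\beta*u^p)u^q$ has singular solutions in a punctured ball. We give a short, self-contained proof of their theorem. All the necessary conditions, including the critical cases, follow from one test function and Hölder's inequality. We also give a short proof of their second theorem, on the associated double inequality, in which an explicit barrier replaces a classification theorem for isolated singularities.

## 1. Introduction

Let $B$ be the open unit ball of $\mathbb R^N$, $N\ge1$, and let $B^*=B\setminus\{0\}$. Throughout,
$$m>1,\qquad \alpha>0,\qquad 0<\beta<N,\qquad p>0,\qquad q>m-1 .$$
Write
$$Lu=\operatorname{div}\big(|x|^{-\alpha}|\nabla u|^{m-2}\nabla u\big),\qquad K(x)=(I_\beta*u^p)(x)=c_\beta\int_B\frac{u(y)^p}{|x-y|^{N-\beta}}\,dy,$$
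where $c_\beta>0$ is the normalizing constant of the Riesz potential. We consider
$$Lu\ge Ku^q\quad\text{in }B^* \tag{1}$$
and, for constants $a\ge b>0$,
$$aKu^q\ge Lu\ge bKu^q\quad\text{in }B^*. \tag{2}$$

As in [FG], a *solution* is a positive function $u\in W^{1,m}_{\rm loc}(B^*)\cap C(\overline B\setminus\{0\})\cap L^p(B)$, with $Lu,\,Ku^q\in L^1_{\rm loc}(B^*)$, that satisfies the inequality in distributions. It is *singular* if $\limsup_{x\to0}u(x)=\infty$. By mollification, (1) gives
$$\int Ku^q\psi\le-\int|x|^{-\alpha}|\nabla u|^{m-2}\nabla u\cdot\nabla\psi \tag{3}$$
for every continuous $\psi\ge0$ in $W^{1,m}$ with compact support in $B^*$.

We write $f\asymp g$ if $f/g$ lies between two positive constants. Set
$$k=m-1,\qquad \gamma=\frac{N-m-\alpha}{k},\qquad \sigma=\frac{m+\alpha+\beta}{p+q-k}.$$
We will often use the identity $N=k\gamma+m+\alpha$. Let $\Phi=|x|^{-\gamma}$ if $\gamma>0$, and $\Phi=\log(5/|x|)$ if $\gamma=0$.

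The following are the two main theorems of Filippucci and Ghergu [FG, Theorems 1.1 and 1.2].

**Theorem A.**

(i) *If $N\le m+\alpha$, then (1) has singular solutions.*

(ii) *If $N>m+\alpha$ and $p>m-1$, then (1) has singular solutions if and only if*
$$\max\{p,q\}<\frac{N(m-1)}{N-m-\alpha},\qquad p+q<\frac{(N+\beta)(m-1)}{N-m-\alpha},\qquad N-2m<2\alpha+\beta. \tag{4}$$

**Theorem B.** *Let $p>m-1$ and $\sigma p<N$.*

(i) *Inequality (2) has a singular solution for some $a\ge b>0$ if and only if either $N\le m+\alpha$, or $N>m+\alpha$ and (4) holds.*

(ii) *Let $N\ge m+\alpha$, and let $u$ be a singular solution of (2). If $\sigma p>\beta$, then $u\asymp\Phi$ or $u\asymp|x|^{-\sigma}$. If $\sigma p<\beta$, then $u\asymp\Phi$ or $u\asymp|x|^{-(m+\alpha)/(q-m+1)}$.*

In [FG], Theorem B(ii) carries the additional hypothesis $q\gamma<N-(\sigma p-\beta)^+$. We do not need to assume it.

In the setting of Theorem A(ii), condition (4) is equivalent to
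$$p\gamma<N,\qquad q\gamma<N,\qquad (p+q)\gamma<N+\beta. \tag{5}$$
Indeed, the last inequality of (4) says $2k\gamma<N+\beta$. This follows from (5) because $p+q>2k$.

### Previous proofs

For local absorption terms, the removability theorems are due to Brezis–Véron [BV] and Vázquez–Véron [VV]. Singularities were classified by Friedman–Véron [FV] and, with weights, by Song–Yin–Wang [SYW] and Chang–Cîrstea [CC]. The recent paper [GY] treats a semilinear nonlocal problem with the opposite sign.

The only proof of Theorems A and B that I know is that of [FG]. Its proof of necessity in Theorem A first assembles an integral a priori estimate, two Harnack inequalities, two Keller–Osserman estimates, and a lower bound obtained by comparison. It then treats the three conditions in (5) separately:

- The condition on $p$ comes from the lower bound and the weak Harnack inequality.
- The condition on $q$ comes from a two-step adaptation of the removability argument of [VV].
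- The critical case for $p+q$ requires solving radial boundary value problems, passing to a limit, and analyzing the limiting ODE.

The proof of Theorem B(ii) uses two more sequences of boundary value problems and the classification theorem of [SYW].

### What is new

The contribution of this note is the proofs.

1. Necessity in Theorem A follows from one short argument (Section 2), which covers all three conditions and their critical cases. It uses no Harnack inequality, pointwise a priori estimate, comparison principle or auxiliary boundary value problem. The proof of Theorem A quotes no result from elliptic theory.
2. Theorem B(ii) follows from an explicit family of barriers (Section 4). The only quoted results are the classical local boundedness and Harnack estimates, both of which [FG] also uses.

Testing with a power of the solution times a power of a cutoff is the method of Mitidieri–Pohozaev [MP]. The idea of taking the exponent to be the reciprocal of a logarithm of the scale comes from Grigor'yan–Kondratiev [GK] and Grigor'yan–Sun [GS], who used it for noncoercive inequalities on manifolds. Truncation at a high level is as in [BV, VV]. The explicit solutions in Section 3 are essentially those of [FG], and Steps 1 and 2 of Section 4 follow the outline of [FG].

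## 2. Nonexistence

The only property of the kernel needed in this section is the immediate bound
$$K\ge c_\beta(\operatorname{diam}D)^{\beta-N}\int_Du^p\quad\text{on }D,\qquad\text{for every open }D\subset B. \tag{6}$$
In particular, taking $D=B$ shows that $K\ge c>0$ in $B$.

**Lemma 1.** *Let $u$ solve (1), let $M\ge0$, and put $w=(u-M)^+$. Let $\phi:B\to[0,1]$ be Lipschitz, and suppose that $w\phi$ has compact support in $B^*$. Put $v=w\phi^{m/(q-k)}$. Then, for $0<\varepsilon\le1$,*
$$\int Kv^{q+\varepsilon}\le C\varepsilon^{-k}\int|x|^{-\alpha}|\nabla\phi|^m\,v^{k+\varepsilon},\qquad C=C(m,q).$$

*Proof.* Let $\lambda=m(q+\varepsilon)/(q-k)$. Then
$$v^{q+\varepsilon}=w^{q+\varepsilon}\phi^\lambda,\qquad v^{k+\varepsilon}=w^{k+\varepsilon}\phi^{\lambda-m}.$$
For $\delta>0$, put $W=w+\delta$ and take $\psi=(W^\varepsilon-\delta^\varepsilon)\phi^\lambda$ in (3). We have $\nabla\psi=0$ almost everywhere on $\{w\phi=0\}$. On $\{w\phi>0\}$, with $X=\phi|\nabla u|$ and $Y=\lambda W|\nabla\phi|$,
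$$-|\nabla u|^{m-2}\nabla u\cdot\nabla\psi\le W^{\varepsilon-1}\phi^{\lambda-m}\,X^k(Y-\varepsilon X).$$
The quantity $X^k(Y-\varepsilon X)$ is positive only when $X<Y/\varepsilon$, so it is at most $\varepsilon^{-k}Y^m$. Therefore
$$\int Ku^q(W^\varepsilon-\delta^\varepsilon)\phi^\lambda\le\lambda^m\varepsilon^{-k}\int_{\{w\phi>0\}}|x|^{-\alpha}|\nabla\phi|^mW^{k+\varepsilon}\phi^{\lambda-m}.$$
Let $\delta\to0$ by dominated convergence, and use $u\ge w$. ∎

We apply the lemma with $\varepsilon=1/n$ and a logarithmic cutoff spread over $n$ annuli. The right side becomes an *average* over the annuli, while the failure of any condition in (5) controls a corresponding *sum*.

**Proposition 2.** *Let $\gamma>0$ and $p>k$, and suppose that (5) fails. Then every solution of (1) satisfies $u\le\max_{\partial B}u$. In particular, no solution is singular.*

*Proof.* Suppose not, and fix $M$ with $\max_{\partial B}u<M<\sup u$. Then $w=(u-M)^+$ vanishes near $\partial B$ but is not identically zero. For an integer $n>1/(p-k)$, put
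$$\varepsilon=\frac1n,\qquad \ell=k+\varepsilon<p,\qquad \phi=(1+\varepsilon\log|x|)^+,\qquad v=w\phi^{m/(q-k)},\qquad J_n=\int Kv^{q+\varepsilon}.$$
Each $J_n$ is finite, since $v$ has compact support in $B^*$. Below, the positive constants $c,C$ do not depend on $n$. Fatou's lemma gives $\liminf J_n\ge\int Kw^q>0$, so
$$J_n\ge c\quad\text{for large }n. \tag{7}$$

For $1\le j\le n$, define
$$r_j=e^{-j},\qquad A_j=\{r_j<|x|<er_j\},\qquad h_j=r_j^{\gamma}\Big(\frac1{|A_j|}\int_{A_j}v^\ell\Big)^{1/\ell}.$$
We have $v=0$ for $|x|\le r_n$, and $|\nabla\phi|\le\varepsilon/r_j$ on $A_j$. Also $r_j^{N-m-\alpha-\gamma\ell}=e^{\gamma j/n}\le e^\gamma$. Hence Lemma 1 gives
$$J_n\le C\varepsilon\sum_{j=1}^n r_j^{N-m-\alpha-\gamma\ell}\,h_j^\ell\le\frac Cn\sum_{j=1}^nh_j^\ell. \tag{8}$$

By Hölder's inequality,
$$\int_{A_j}v^t\ge|A_j|\,(r_j^{-\gamma}h_j)^t=c\,r_j^{N-\gamma t}h_j^t\qquad\text{for all }t\ge\ell .$$
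We combine this with $v\le u$ and $r_j<1$.

- If $p\gamma\ge N$, then $u\in L^p(B)$ and (7) give
$$\sum_j h_j^p\le C\int_B u^p\le CJ_n.$$
- If $q\gamma\ge N$, then $K\ge c$ gives
$$\sum_j h_j^{q+\varepsilon}\le C\int v^{q+\varepsilon}\le CJ_n.$$
- If $(p+q)\gamma\ge N+\beta$, then (6) with $D=A_j$ gives
$$\sum_j h_j^{p+q+\varepsilon}\le C\sum_j r_j^{\beta-N}\int_{A_j}v^p\int_{A_j}v^{q+\varepsilon}\le CJ_n.$$

Thus $\sum_j h_j^t\le CJ_n$, where $t$ is $p$, $q+\varepsilon$ or $p+q+\varepsilon$, according to the case. By (8) and Hölder's inequality for sums,
$$J_n\le C\Big(\frac1n\sum_{j=1}^nh_j^t\Big)^{\ell/t}\le C\Big(\frac{J_n}{n}\Big)^{\ell/t}.$$
As $n\to\infty$, the exponent $\ell/t$ tends to $k/p$, $k/q$ or $k/(p+q)$, each of which lies in $(0,1)$. Hence $J_n\to0$, contradicting (7). ∎

## 3. Explicit solutions

Write $r=|x|$. We need two formulas and one auxiliary exponent.

**The operator.** If $v$ is smooth and radial and $G=-r^{\gamma+1}v'>0$, then
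$$Lv=-r^{1-N}(G^k)'=k\,r^{-N}G^k\cdot\frac{-rG'}{G}, \tag{9}$$
because $k(\gamma+1)=N-1-\alpha$.

**The potential.** Let $g>0$ be continuous on $(0,1)$, with $g(z)\asymp g(r)$ uniformly for $1/2\le z/r\le2$. Then
$$\int_B\frac{g(|y|)\,dy}{|x-y|^{N-\beta}}\asymp r^{\beta-N}\int_0^rg(z)z^{N-1}dz+\int_r^1g(z)z^{\beta-1}dz. \tag{10}$$
To see this, note that the right side is a constant multiple of $\int_B\max\{|x|,|y|\}^{\beta-N}g(|y|)\,dy$. The lower bound follows from $|x-y|\le2\max\{|x|,|y|\}$. For the upper bound, we have $\max\{|x|,|y|\}\le3|x-y|$ when $|x-y|\ge r/2$. The region $|x-y|<r/2$ contributes at most $Cr^\beta g(r)$, which is bounded by a constant times the first term on the right of (10).

**The exponent.** The function
$$E(t)=(q-k)t+(pt-\beta)^+=\max\{(q-k)t,\ (p+q-k)t-\beta\}$$
is strictly increasing, and it takes the value $m+\alpha$ at
$$s=\min\Big\{\sigma,\ \frac{m+\alpha}{q-k}\Big\}>0.$$
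If $\sigma p\ge\beta$, then $E(\sigma)=m+\alpha$, so $s=\sigma$. If $\sigma p<\beta$, then $sp<\beta$, so $s=(m+\alpha)/(q-k)$.

The last two conditions in (5) say exactly that $E(\gamma)<m+\alpha$. Hence (5) is equivalent to
$$\gamma<\min\{s,\ N/p\}. \tag{11}$$
Condition (11) holds automatically when $N\le m+\alpha$, since then $\gamma\le0$.

Now let $u=\kappa r^{-t}$, where $\kappa>0$, $\max\{\gamma,0\}<t<N/p$ and $pt\ne\beta$. Then $u\in L^p(B)$, and (9) and (10) give
$$Lu=kt^k(t-\gamma)\,r^{-m-\alpha}u^k,\qquad Ku^q\asymp\kappa^{p+q-k}\,r^{-E(t)}u^k, \tag{12}$$
with implied constants independent of $\kappa$.

**Proof of Theorem A.** Necessity in (ii) is Proposition 2. In (i), and in the sufficiency part of (ii), condition (11) holds. So we may choose $t$ as above with $t<s$. Then $E(t)<m+\alpha$, and by (12), $\kappa r^{-t}$ is a singular solution of (1) for small $\kappa$. ∎

**Proof of Theorem B(i).** If $u$ solves (2), then $b^{1/(p+q-k)}u$ solves (1). So necessity follows from Theorem A.

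Conversely, assume (11), and note that $sp\le\sigma p<N$. If $\sigma p\ne\beta$, then $sp\neq\beta$, and (12) with $t=s$ shows that $u=r^{-s}$ satisfies $Lu\asymp Ku^q$.

If $\sigma p=\beta$, then $\sigma=s>\gamma$. Take
$$u=r^{-\sigma}\Lambda^{-\tau},\qquad \Lambda=T+\log\frac1r,\qquad \tau=\frac1{p+q-k}.$$
Then $u\in L^p(B)$. In (9) we have $G=r^\gamma u\,(\sigma-\tau/\Lambda)$ and $-rG'/G=\sigma-\gamma+O(1/T)$, uniformly for $0<r\le1$. Thus $Lu\asymp r^{-m-\alpha}u^k$ for a fixed large $T$.

Since $\tau p<1$, formula (10) gives
$$K\asymp\Lambda^{-\tau p}+\big(\Lambda^{1-\tau p}-T^{1-\tau p}\big)\asymp\Lambda^{1-\tau p}.$$
Hence $Ku^{q-k}\asymp r^{-\sigma(q-k)}=r^{-m-\alpha}$, and again $Lu\asymp Ku^q$. ∎

## 4. The asymptotic alternative

We use two classical estimates. Let $0<r=|x|\le1/2$, and let $0\le u\in W^{1,m}_{\rm loc}(B^*)\cap C(B^*)$.

**(H1) Local boundedness.** If $Lu\ge0$ and $\ell>k$, then
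$$u(x)^\ell\le Cr^{-N}\int_{B_{r/4}(x)}u^\ell,\qquad C=C(N,m,\alpha,\ell).$$

**(H2) Harnack inequality.** If $Lu=Vu^k$ in $B_{r/2}(x)$ with $|V|\le V_0r^{-m-\alpha}$, then
$$\sup_{B_{r/4}(x)}u\le C\inf_{B_{r/4}(x)}u,\qquad C=C(N,m,\alpha,V_0).$$

These are [T, Theorems 1.3 and 1.1], applied to $u(x+r\,\cdot)$ on $B_{1/2}(0)$. There the rescaled weight lies between $(2/3)^\alpha$ and $2^\alpha$.

We also use the elementary comparison principle.

**(C)** Let $A$ be an annulus centered at $0$ with positive inner radius, and let $V\ge0$ be bounded. Suppose that $0\le u_1,u_2\in W^{1,m}_{\rm loc}(A)\cap C(\overline A)$ satisfy $Lu_1\ge Vu_1^q$ and $Lu_2\le Vu_2^q$. If $u_1\le u_2$ on $\partial A$, then $u_1\le u_2$ in $A$.

To prove (C), test the difference of the two inequalities with the compactly supported function $\psi=(u_1-u_2-\eta)^+$, where $\eta>0$. This gives
$$\int_{\{\psi>0\}}|x|^{-\alpha}\big(|\nabla u_1|^{m-2}\nabla u_1-|\nabla u_2|^{m-2}\nabla u_2\big)\cdot(\nabla u_1-\nabla u_2)\le0.$$
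Strict monotonicity of $\xi\mapsto|\xi|^{m-2}\xi$ forces $\nabla\psi=0$, so $\psi=0$. Now let $\eta\to0$.

**Proof of Theorem B(ii).** We must show that $u\asymp\Phi$ or $u\asymp r^{-s}$. By continuity and positivity, it suffices to do so near the origin. After multiplying $u$ by a constant, we may assume $b=1$. We have $0\le\gamma<s$: this is clear if $\gamma=0$, and it follows from Theorem A and (11) if $\gamma>0$. Put $\theta=(sp-\beta)^+$, so that
$$\theta+(q-k)s=m+\alpha. \tag{13}$$

*Step 1: the upper bound.* Let $0<r=|x|\le1/2$ and $D=B_{r/2}(x)$. Apply Lemma 1 with $M=0$ and $\varepsilon=\min\{1,p-k\}$. Choose $\phi$ equal to $1$ on $B_{r/4}(x)$ and to $0$ outside $D$, with $|\nabla\phi|\le4/r$.

Put $\ell=k+\varepsilon$ and $h=(|D|^{-1}\int_Dv^\ell)^{1/\ell}$. By (6) and Hölder's inequality, $K\ge c(1+r^\beta h^p)$ on $D$. Lemma 1 and Hölder's inequality then give
$$(1+r^\beta h^p)\,h^{q+\varepsilon}\le Cr^{-m-\alpha}h^{k+\varepsilon}.$$
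Hence $h\le Cr^{-s}$. By (H1), and since $u$ is bounded for $1/2\le|x|\le1$, we get $u\le Cr^{-s}$ in $B^*$.

Since $sp<N$ and $sp\ne\beta$, formula (10) now gives $K\le Cr^{-\theta}$. By (2) and (13),
$$0\le Lu\le C_0r^{-\theta}u^q\le Cr^{-m-\alpha}u^k. \tag{14}$$
Spheres are connected because $N\ge m+\alpha>1$. Applying (H2) along a chain of balls, whose number does not depend on $r$, we obtain
$$\max_{|x|=r}u\le C\min_{|x|=r}u\qquad(0<r\le1/2). \tag{15}$$

*Step 2: $\liminf_{x\to0}u/\Phi>0$.* Otherwise, by (15), $u/\Phi\to0$ uniformly on a sequence of spheres shrinking to the origin. Let $M=\max_{\partial B}u$ and $\eta>0$. By (9), $L(M+\eta\Phi)=0$. Applying (C) with $V=0$ between these spheres and $\partial B$ gives $u\le M+\eta\Phi$ in $B^*$. Letting $\eta\to0$ shows that $u$ is bounded, a contradiction.

Consequently, if $\limsup_{x\to0}u/\Phi<\infty$, then $u\asymp\Phi$.

*Step 3: if $\limsup_{x\to0}u/\Phi=\infty$, then $u\asymp r^{-s}$.* Put
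$$\mu=\frac{q+1}{q-k}>1,\qquad \delta=\frac{s-\gamma}{\mu}>0.$$
For $\kappa,\rho>0$, define
$$v_\rho(r)=\kappa\int_r^1z^{-\gamma-1}(z^\delta+\rho)^{-\mu}\,dz,\qquad y=\frac{r^\delta}{r^\delta+\rho}.$$
In (9) we have $G=\kappa r^{\gamma-s}y^\mu$ and $-rG'/G=(s-\gamma)y$. Using (13), we get
$$Lv_\rho=k(s-\gamma)\,\kappa^k\,r^{-\theta-qs}\,y^{k\mu+1}.$$
On the other hand,
$$v_\rho\le\kappa(r^\delta+\rho)^{1-\mu}\int_r^\infty z^{-\gamma-\delta-1}dz=\frac{\kappa}{\gamma+\delta}\,r^{-s}y^{\mu-1}.$$
Our choice of $\mu$ gives $q(\mu-1)=k\mu+1$. Since $q>k$, we can therefore fix $\kappa>0$, independent of $\rho$, so small that
$$Lv_\rho\ge C_0r^{-\theta}v_\rho^q.$$

Moreover, $v_\rho(1)=0$ and $v_\rho\le\kappa\rho^{-\mu}\int_r^1z^{-\gamma-1}dz\le C_\rho\Phi$. By (15), $u/\Phi\to\infty$ uniformly on a sequence of spheres shrinking to the origin. So $v_\rho\le u$ on all but finitely many of these spheres. Now (14) and (C), with $V=C_0r^{-\theta}$, give $v_\rho\le u$ in $B^*$. Letting $\rho\to0$ yields
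$$u\ge\frac\kappa s\,(r^{-s}-1).$$
Together with Step 1, this proves $u\asymp r^{-s}$. ∎

## 5. Two by-products

**General operators.** Proposition 2 remains true for $\operatorname{div}(|x|^{-\alpha}\mathcal A(x,u,\nabla u))$, where $\mathcal A$ is any Carathéodory field with $\mathcal A(x,u,\xi)\cdot\xi\ge|\mathcal A(x,u,\xi)|^{m/k}$. The only change is to take $X=\phi|\mathcal A|^{1/k}$ in Lemma 1. No monotonicity of $\mathcal A$ is needed.

**The range $\sigma p\ge N$.** If $N\ge m+\alpha$, $p>m-1$ and $\sigma p\ge N$, then every singular solution of (2) satisfies $u\asymp\Phi$. Indeed, Section 4 used $\sigma p<N$ only to obtain $K\le Cr^{-\theta}$. When $\sigma p\ge N$ we have $s=\sigma$, and splitting the convolution at $|x-y|=r/2$ gives
$$K\le Cr^{\beta-N}\int_Bu^p+Cr^{\beta-\sigma p}\le Cr^{-\theta}.$$
The alternative therefore still holds, and $u\asymp r^{-\sigma}$ is excluded by $u\in L^p(B)$.
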